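\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\mathrm{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[The tagged particle for arbitrary rank dependent drifts]
{The tagged particle in Brownian systems with arbitrary rank dependent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long range behavior of a ranked particle in a finite or
infinite equilibrium system of Brownian motions with arbitrary rank dependent
drifts. Its mean square displacement is given, up to absolute constants and at
all times, by an explicit minimum. The lowest particle of an infinite system is
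asymptotically normal if and only if the mean spacings satisfy a condition of
Lindeberg--Feller type. It scales to a fractional Brownian motion of index
below $1/2$ if and only if the partial sums of the squared mean spacings vary
regularly with positive index, and every Hurst index in $(0,1/2)$ occurs. We
identify all the other scaling limits, including a family of non-Gaussian
ones. We also prove that the mean and variance of the displacement of the
lowest particle determine the number of particles and every drift.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the motion of a single ranked particle among
$N\le\infty$ Brownian particles on the line, each of which receives a drift
decided by its current rank. Writing $X_{(1)}\le X_{(2)}\le\cdots$ for the
ranked positions, the equations of motion are
\begin{equation}\label{sde}
dX_i(t)=\sum_{k}\delta_k\,1\{X_i(t)=X_{(k)}(t)\}\,dt+dB_i(t),
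\end{equation}
with independent Brownian motions $B_i$. Fix a speed $v$, which for finite $N$
is the average of the drifts, and put
\begin{equation}\label{rates}
\lambda_k=2\sum_{i\le k}(\delta_i-v),\qquad m_k=1/\lambda_k,\qquad
R(x)=\sum_{1\le k\le x}m_k^2 .
\end{equation}
Our only assumption is that $\lambda_k>0$ for $1\le k<N$. We set $\lambda_0=0$.
For finite $N$ we have $\lambda_N=0$, and we set $m_k=\infty$ for $k\ge N$.

Pal and Pitman \cite{PP} proved that for finite $N$ this assumption is
necessary and sufficient for the spacings $Z_k=X_{(k+1)}-X_{(k)}$ to have a
stationary law. That law, which we call $\pi$, makes them independent
exponential variables with means $m_k$. They also showed that $\pi$ is
stationary for the infinite \emph{Atlas model}, with drifts
$(\delta,0,0,\ldots)$ and $v=0$. Sarantsev \cite{Sar} and Sarantsev and Tsai
\cite{ST} extended this to all square summable drifts and all admissible
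speeds. We call the ranked system started from $\pi$ the \emph{equilibrium
system}. For $N=\infty$ we construct it in Lemma \ref{infinite} for every
positive sequence $(\lambda_k)$, and check that it agrees with the systems of
those papers. The objects of our study are
\[
U_r(t)=X_{(r)}(t)-X_{(r)}(0)-vt,\qquad M_r(t)=\e\,U_r(t)^2 .
\]
The subscript is omitted when $r=1$.

The tagged particle problem goes back to Harris \cite{Har}, who found Gaussian
fluctuations of order $t^{1/4}$ in the two-sided system without drifts.
D\"urr, Goldstein and Lebowitz \cite{DGL} identified the limit process as
fractional Brownian motion of index $1/4$, and Arratia \cite{Arr} treated the
symmetric exclusion process. Pal and Pitman conjectured a $t^{1/4}$ law for the
Atlas model, and Dembo and Tsai \cite{DT} proved one. See Hern\'andez, Jara and
Valentim \cite{HJV} for a lattice version. The Atlas model with $v<0$ has been
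analyzed by Tsai \cite{Tsai} and by Banerjee, Budhiraja and Rudzis \cite{BBR}.
In all of these works at most one particle has a drift. The models of Banner,
Fernholz and Karatzas \cite{BFK} give a drift to every rank, and for general
drifts even the order of $U_r(t)$ appears to have been unknown.

Other kinds of inhomogeneity have received attention. Gon\c{c}alves and Jara
\cite{GJ} and Jara \cite{Jara} prove central limit theorems for exclusion
particles with different mobilities. Menshikov, Popov and Wade \cite{MPW} study
recurrence and rates of escape of the leftmost particle in heterogeneous
semi-infinite exclusion. In the physics literature such systems are commonly
replaced by a chain of harmonic springs; see Lomholt and Ambj\"ornsson
\cite{LA}. We shall see that for \eqref{sde} this replacement always gives the
right order of magnitude, and we shall say exactly when it gives the right law.

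\begin{theorem}\label{thvar}
For every $N\le\infty$, every equilibrium system, every rank $r$ and every
$t>0$,
\[
\frac1{32}\,b_r(t)^2\le M_r(t)\le 4\,b_r(t)^2,\qquad
b_r(t)^2:=\inf_{k\le r\le l}\Big\{\frac{t}{l-k+1}+\sum_{i=k}^{l-1}m_i^2\Big\},
\]
where $k$ and $l$ range over the ranks of the system.
\end{theorem}

The two terms are the variance of the free motion of a block of consecutive
particles, and the variance of the length of that block. In particular a
particle of an infinite system stays at bounded mean square distance from $vt$
if and only if $R(\infty)<\infty$. Our main result describes the limit laws.

\begin{theorem}\label{thclt}
Let $N=\infty$.

\noindent{\em (i)} $U(t)/\sqrt{M(t)}$ converges in law to a standard normal
variable as $t\to\infty$ if and only if
\begin{equation}\label{lind}
\lim_{n\to\infty}\frac{\max_{k\le n}m_k^2}{R(cn)}=0
\qquad\text{for every } c>1 .
\end{equation}

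\noindent{\em (ii)} Let $0<H<1/2$. The processes
$(U(ut)/\sqrt{M(t)},\,u\ge0)$ converge in law in $C[0,\infty)$ to standard
fractional Brownian motion of index $H$ if and only if $R$ varies regularly at
infinity with index $\rho=2H/(1-2H)$. If $R(x)\sim\kappa x^\rho$ then, with
$\theta=1-2H$,
\begin{equation}\label{const}
M(t)\sim\frac{\{2\kappa\theta(1-\theta)\}^{\theta}}
{(1-\theta)\,\Gamma(1+\theta)}\;t^{2H}.
\end{equation}
\end{theorem}

Since $U_r-U$ is bounded in $L^2$, under \eqref{lind} every fixed rank has the
same limiting finite-dimensional distributions. For the Atlas model
$R(x)\sim x/(4\delta^2)$, and \eqref{const} gives the variance
$\delta^{-1}\sqrt{2t/\pi}$ of \cite{DT}. The exponent $1/4$ is not universal,
even among square summable drifts. If $v=0$ and
$\delta_1+\cdots+\delta_k=k^\gamma$ with $-\infty<\gamma<1/2$, then
$H=(1-2\gamma)/(4-4\gamma)$, which takes every value in $(0,1/2)$. Nor is the
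normal law universal. For large $J$ the rates
\[
\lambda_k=\min\Big\{2,\ \min_{j\ge J}\big(4^{-j}+j^{-2}|k-4^j|\big)\Big\}
\]
come from drifts as close as we please in $\ell^2$ to $(1,0,0,\ldots)$, and they
violate \eqref{lind} along $n=4^j$.

Theorem \ref{thclt} is deduced from Theorem \ref{thlimit}, which identifies
every scaling limit of the lowest particle, with no regularity assumption on the
drifts. The limits are indexed by what we call marked strings. These are strings
in the sense of Krein, together with marks that record the spacings which
remain macroscopic. A limit is Gaussian precisely when there are no marks.

Krein's inverse theorem \cite{KK} says that a string can be recovered from the
vibration of its endpoint. The particle system has the same property.

\begin{theorem}\label{thinv}
The function $M$ determines $N\le\infty$ and the sequence $(\lambda_k)$. Hence
the mean and variance functions of $X_{(1)}(t)-X_{(1)}(0)$ determine all the
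drifts.
\end{theorem}

We have not been able to prove the same for the limits.

\begin{conjecture}
A marked string is determined by the law of its process $\cU$ in Theorem
\ref{thlimit}.
\end{conjecture}

Our proofs use reversibility throughout. They do not cover rank dependent
diffusion coefficients, or initial laws far from equilibrium.

Section \ref{secfin} contains estimates for finite systems which are uniform in
$N$ and in the drifts. The main one, Theorem \ref{thcomp}, compares the system
with a birth and death chain. In Section \ref{secinf} we construct the infinite
system and prove Theorems \ref{thvar} and \ref{thinv}. Section \ref{seclim} is
devoted to the scaling limits and to Theorem \ref{thclt}.

\section{The finite system in equilibrium}\label{secfin}

In this section $N<\infty$. We begin by recalling some facts from
\cite[Section 2]{PP}. The processes $Y_k(t)=X_{(k)}(t)-vt$ satisfy
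\begin{equation}\label{ranked}
Y_k(t)=Y_k(0)+\tfrac12(\lambda_k-\lambda_{k-1})t+\beta_k(t)
+\tfrac12\big(L_{k-1}(t)-L_k(t)\big).
\end{equation}
Here the $\beta_k$ are independent standard Brownian motions, $L_0=L_N=0$, and
\begin{equation}\label{occ}
L_k(t)=\lim_{\eps\downarrow0}\frac1\eps\int_0^t1\{Z_k(u)\le\eps\}\,du
\qquad(1\le k<N)
\end{equation}
is continuous, nondecreasing, and grows only when $Z_k=0$. So $Y$ is a Brownian
motion with constant drift and normal reflection in a convex cone. By
\cite{Tan} it is a function of $Y(0)$ and $\beta$, and the distance between two
solutions with the same $\beta$ does not increase. Write
$\bar Y_n=(Y_1+\cdots+Y_n)/n$. Then $\bar Y_N-\bar Y_N(0)$ is a Brownian motion
with variance $t/N$, independent of $Z$, and $Z$ is reversible under $\pi$.

For a function $g$ of the spacings let $\partial_kg=\partial g/\partial z_k$,
with $\partial_0=\partial_N=0$. The symbol $\nabla$ denotes the gradient in the
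positions, so that
\begin{equation}\label{grad}
(\nabla g)_k=\partial_{k-1}g-\partial_kg,\qquad
(\partial_kg)^2\le k\,|\nabla g|^2 .
\end{equation}
The semigroup $P_t$ of $Z$ has Dirichlet form $\frac12\e|\nabla g|^2$, with
domain the Sobolev space $H^1(\pi)$. Expectations of functions of the spacings
are taken under $\pi$. We write $\xi_k=\lambda_kZ_k$, and $e_k$ for the $k$th
unit vector.

For $s>0$ define
\[
V_r(s)=s^2\int_0^\infty e^{-st}M_r(t)\,dt,\qquad
J(g)=\e|e_r+\nabla g|^2+2s\,\e g^2 .
\]
The next lemma is a standard piece of spectral calculus, in the manner of Kipnis
and Varadhan \cite{KV}.

\begin{lemma}\label{spectral}
We have $V_r(s)=\min\{J(g):g\in H^1(\pi)\}$. The minimizer $g$ is given by
\begin{equation}\label{defu}
y_r+g=\Psi(y):=s\int_0^\infty e^{-st}\,\e_yY_r(t)\,dt .
\end{equation}
Moreover
\begin{equation}\label{abel}
t\,V_r(1/t)\le M_r(t)\le t\,V_r(2/t)\le t .
\end{equation}
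\end{lemma}

\begin{proof}
Let $f$ be the linear function $y_r-\bar y_N$ of the spacings, minus its mean,
and let $\mu$ be its spectral measure. Then
\[
M_r(t)=\frac tN+2\,\e[f(f-P_tf)]=\int\frac{1-e^{-\alpha t}}{\alpha}\,\nu(d\alpha),
\]
where $\nu$ is $2\alpha\,\mu(d\alpha)$ plus a mass $1/N$ at zero. Hence
$V_r(s)=\int s(s+\alpha)^{-1}\nu(d\alpha)$. On the other hand
$J(g)=1/N+\e|\nabla(f+g)|^2+2s\,\e g^2$. By the spectral theorem this is least
when $f+g=s\int e^{-st}P_tf\,dt$, which is \eqref{defu}, and the least value is
$1/N+\int2\alpha s(s+\alpha)^{-1}\mu(d\alpha)=V_r(s)$. Finally \eqref{abel}
follows from $1/(1+x)\le(1-e^{-x})/x\le2/(2+x)$ and $J(0)=1$.
\end{proof}

Let $W_r(s)$ be the minimum of $J$ over the linear functions
$g=\sum c_k(z_k-m_k)$. With $c_0=c_N=0$,
\begin{equation}\label{defW}
W_r(s)=\min_c\Big\{\sum_{k=1}^Nq_k^2+2s\sum_{k=1}^{N-1}m_k^2c_k^2\Big\},\qquad
q_k=1\{k=r\}+c_{k-1}-c_k .
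\end{equation}

\begin{theorem}\label{thcomp}
For all $s>0$ we have $\frac14W_r(s)\le V_r(s)\le W_r(s)$. For $r=1$ the factor
$\frac14$ can be replaced by $\frac12$.
\end{theorem}

\begin{proof}
The upper bound is immediate from Lemma \ref{spectral}. The minimizer in
\eqref{defW} satisfies
\begin{equation}\label{EL}
q_k-q_{k+1}=2s\,m_k^2c_k .
\end{equation}
Eliminating $c$ gives
\[
s\big(q_k-1\{k=r\}\big)=\tfrac12\lambda_{k-1}^2(q_{k-1}-q_k)
+\tfrac12\lambda_k^2(q_{k+1}-q_k).
\]
Consider the chain which starts at $r$ and jumps between $k$ and $k+1$ at rate
$\lambda_k^2/2$ in each direction. The last equation says that $q$ is its law at
an independent exponential time of rate $s$. Therefore
$c_k=\sum_{i>k}q_i\ge0$ for $k\ge r$, and $c_k=-\sum_{i\le k}q_i\le0$ for
$k<r$. By \eqref{EL}, $q$ increases up to $r$ and then decreases, and summation
by parts gives $W_r(s)=q_r$.

For the lower bound we test against a vector field whose mean is $q$ and which
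is tangent to the walls of the cone. It is obtained by stretching each spacing
in proportion to its length. Put
\[
F_k^+=q_N+\sum_{i=k}^{N-1}(q_i-q_{i+1})\xi_i\quad(k\ge r),\qquad
F_k^-=q_1+\sum_{i=1}^{k-1}(q_{i+1}-q_i)\xi_i\quad(k\le r).
\]
All coefficients are nonnegative, so $\e F_k^\pm=q_k$ and
$\e(F_k^\pm)^2\le2q_k^2$. The families $F^+$ and $F^-$ are independent. Let
$\omega^\pm=F_r^\pm/q_r$, and define $F_k=\omega^-F_k^+$ for $k\ge r$ and
$F_k=\omega^+F_k^-$ for $k\le r$. The two definitions agree at $r$, and
\[
\e F_r=W_r(s),\qquad \e|F|^2\le4\sum q_k^2 .
\]
By \eqref{EL}, $F_{i+1}-F_i$ equals $-2s\,\omega^-c_im_iZ_i$ for $i\ge r$, and
$-2s\,\omega^+c_im_iZ_i$ for $i<r$. In both cases the factor $\omega^\mp$ does
not depend on $Z_i$. An exponential variable $Z$ of mean $m$ satisfies Stein's
identity $\e[mZg'(Z)]=\e[(Z-m)g(Z)]$. Hence, for $g\in H^1(\pi)$,
\[
\e[F\cdot\nabla g]=\sum_i\e[(F_{i+1}-F_i)\partial_ig]=-2s\,\e[Gg],\qquad
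G=\omega^-g^++\omega^+g^-,
\]
where $g^+=\sum_{i\ge r}c_i(Z_i-m_i)$ and $g^-=\sum_{i<r}c_i(Z_i-m_i)$. The
cross term in $\e G^2$ is $2\,\e[\omega^+g^+]\,\e[\omega^-g^-]$, which is
nonpositive because of the signs of the $c_i$. So
$\e G^2\le2\sum m_i^2c_i^2$. By the Cauchy--Schwarz inequality,
\[
W_r(s)=\e[F\cdot(e_r+\nabla g)]+2s\,\e[Gg]
\le\big(\e|F|^2+2s\,\e G^2\big)^{1/2}J(g)^{1/2}.
\]
The bracket is at most $4W_r(s)$, and so $J(g)\ge W_r(s)/4$. If $r=1$ then
$\omega^-=1$ and $g^-=0$, and the bracket is at most $2W_1(s)$.
\end{proof}

\begin{corollary}\label{finitevar}
Theorem \ref{thvar} holds for finite $N$. Also $tW_r(1/t)\ge b_r(t)^2/8$, and
\begin{equation}\label{upper}
M(t)\le tW(2/t)\le t/n+4R(n-1)\qquad(1\le n\le N).
\end{equation}
\end{corollary}

\begin{proof}
In \eqref{defW} let $q$ be uniform on a block $\{k,\ldots,l\}$ containing $r$.
Then $|c_i|\le1$ for $k\le i<l$, and $c_i=0$ otherwise. With \eqref{abel} this
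gives \eqref{upper} and $M_r\le4b_r^2$.

Next take the minimizer for $s=1/t$. Let $l\ge r$ be least with $c_l\le1/4$, and
let $k\le r$ be greatest with $|c_{k-1}|\le1/4$. Then
$q_k+\cdots+q_l\ge1/2$, and $|c_i|>1/4$ for $k\le i<l$. Thus
\[
tW_r(1/t)\ge\frac{t}{4(l-k+1)}+\frac18\sum_{i=k}^{l-1}m_i^2\ge\frac18\,b_r(t)^2 ,
\]
and $M_r(t)\ge tV_r(1/t)\ge b_r(t)^2/32$.
\end{proof}

The function $M_r$ has a second meaning, in terms of the names of the particles.
The following identity is of the kind found by Helffer and Sj\"ostrand
\cite{HS}.

\begin{lemma}\label{names}
Let $p_t(y;k,r)$ be the probability that the particle which has rank $k$ in the
initial configuration $y$ has rank $r$ at time $t$. Then, if $y$ has no ties,
\begin{equation}\label{HS}
\frac{\partial\Psi}{\partial y_k}(y)=s\int_0^\infty e^{-st}p_t(y;k,r)\,dt>0 .
\end{equation}
In equilibrium, $M_r'(t)$ is the probability that the same particle holds rank
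$r$ at times $0$ and $t$.
\end{lemma}

\begin{proof}
Extend $\Psi$ to a symmetric function on $\rr^N$. It is Lipschitz, because
solutions of \eqref{ranked} with the same noise do not separate. Let
$\mathbf d(x)$ be the drift vector of the process $(X_i(t)-vt)$. It is bounded,
so the standard theory \cite{Kry} shows that $\Psi\in W^{2,p}_{\rm loc}$ for all
$p<\infty$, and
\[
s\Psi-\tfrac12\Delta\Psi-\mathbf d\cdot\nabla\Psi=s\,x_{(r)} .
\]
Put $\Psi_i=\partial\Psi/\partial x_i$. As $\Psi$ is symmetric and $C^1$, we have
$\Psi_i=\Psi_j$ on $\{x_i=x_j\}$. Hence $\mathbf d\cdot\nabla\Psi$ is
continuous. Since $\mathbf d$ is constant on each chamber, it follows that
$\mathbf d\cdot\nabla\Psi$ has weak derivatives $\mathbf d\cdot\nabla\Psi_i$.
So the bounded function $\Psi_i$ satisfies the same equation as $\Psi$, with
right side $s\,1\{x_i=x_{(r)}\}$, and it too is in $W^{2,p}_{\rm loc}$. The
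It\^o--Krylov formula gives the equality in \eqref{HS}, and Girsanov's theorem
gives the positivity.

The minimizer $g$ satisfies $\e[\nabla\Psi\cdot\nabla g]+2s\,\e g^2=0$, so
$V_r(s)=J(g)=\e[\partial\Psi/\partial y_r]$. Also
$V_r(s)=s\int e^{-st}M_r'(t)\,dt$. The last assertion follows by inverting the
Laplace transforms, both functions of $t$ being continuous.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{thcomp} can now be read as follows. After an
independent exponential time, the chance that rank $r$ is held by its original
occupant lies between one quarter of the corresponding chance for the birth and
death chain and the whole of it. This is so whatever the drifts.
\medskip

We need three further tools. The first is the forward and backward martingale
decomposition of Lyons and Zheng \cite{LZ}. In the rest of this section $C$ is
an absolute constant and $C_p$ depends only on $p$. For a smooth $\rr^N$-valued
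function $F$ of the spacings, bounded together with its derivatives, let
\[
\Lambda_F(t)=\frac12\sum_{k<N}\int_0^t\Big[(F_{k+1}-F_k)(Z)\,(dL_k-\lambda_k\,du)
+\partial_k(F_{k+1}-F_k)(Z)\,du\Big].
\]

\begin{lemma}\label{fb}
We have $\e\sup_{u\le t}\Lambda_F(u)^2\le Ct\,\e|F|^2$. The law of $U(t)$ is
symmetric, and for $2\le p<\infty$ and $n\le N$,
\begin{equation}\label{mom}
\norm{\bar Y_n(t)-\bar Y_n(0)}_p\le C_p\sqrt{t/n},\qquad
\norm{U(t)}_p\le C_p\,b(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ranked}, the Stratonovich integral $S(u)=\int_0^uF(Z)\circ dY$ equals
$I(u)+\Lambda_F(u)$, where $I(u)=\int_0^uF(Z)\cdot d\beta$. The process
$(Z(t-u),Y(t-u)-Y(t))$, $0\le u\le t$, has the same law as $(Z(u),Y(u)-Y(0))$.
This gives the symmetry of $U(t)$. Under this reversal the increments of $S$
change sign, while by \eqref{occ} those of $\Lambda_F$ do not. If $\hat I$ is
the martingale of the reversed process, we get
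\[
2\Lambda_F(u)=-I(u)-\hat I(t)+\hat I(t-u),\qquad 2S(t)=I(t)-\hat I(t).
\]
Doob's inequality proves the first claim. For $F=(e_1+\cdots+e_n)/n$ both $I(t)$
and $\hat I(t)$ are normal with variance $t/n$, which proves the first bound in
\eqref{mom}. For the second use
\begin{equation}\label{avg}
\bar Y_n-Y_1=\sum_{i<n}(1-i/n)Z_i .
\end{equation}
This variable is log-concave, so after centering its $L^p$ norm is at most
$C_p\sqrt{R(n-1)}$. Now optimize over $n$.
\end{proof}

The second tool is a maximum principle. It is a quantitative form of the
minimality of the reflection terms of Harrison and Reiman \cite{HR}.

\begin{lemma}\label{maxp}
Let $Y$ and $Y'$ be continuous paths in $\{y_1\le\cdots\le y_n\}$ with the same
starting point, and let $D_k=\sum_{i\le k}(Y_i-Y_i')$. Suppose that
$2D_k=L_k'-L_k$ for $1\le k<n$, where $L_k$ and $L'_k$ are continuous and
nondecreasing, and $L'_k$ grows only when $Y'_k=Y'_{k+1}$. Then
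\[
\max_{[0,t]}D_k\le\frac kn\,\max_{[0,t]}D_n\qquad(1\le k\le n).
\]
\end{lemma}

\begin{proof}
Put $D_k^*=\max_{[0,t]}D_k\ge0$ and $D_0^*=0$. Let $1\le k<n$ and $D_k^*>0$. At
the first time when $D_k$ reaches $D_k^*$ we must have $Y_k'=Y_{k+1}'$, and so
$D_{k+1}-2D_k+D_{k-1}=Y_{k+1}-Y_k\ge0$ at that time. Hence
$2D_k^*\le D_{k-1}^*+D_{k+1}^*$. This also holds if $D_k^*=0$. Thus
$k\mapsto D_k^*$ is convex.
\end{proof}

For $n<N$ let $Y^n$ be the $n$ particle equilibrium system with rates
$\lambda_1,\ldots,\lambda_{n-1}$, started from $Y_1(0),\ldots,Y_n(0)$ and driven
by $\beta_1,\ldots,\beta_n$. We call it the system \emph{cut at $n$}. For the
pair $(Y,Y^n)$ we have $2D_n(u)=\lambda_nu-L_n(u)$. Lemma \ref{maxp}, applied in
both directions, gives
\begin{equation}\label{cut}
\sup_{u\le t}\Big|\sum_{i\le k}(Y_i-Y_i^n)(u)\Big|\le\frac k{2n}\,L_n^*(t),
\qquad L_n^*(t):=\sup_{u\le t}|L_n(u)-\lambda_nu| .
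\end{equation}

\begin{lemma}\label{force}
Let $n<N$. Then $\e L_n^*(t)^2\le Cnt$. Moreover, for $n'\ge n$, $A>0$ and
$\varrho=\sum_{k=n}^{n'}m_k^2\le\infty$,
\[
\e L_n^*(t)^2\le C\big\{t\,(n/A+n'-n)+t^2A/\varrho\big\}.
\]
\end{lemma}

\begin{proof}
For $\phi=e_1+\cdots+e_n$ we have $2\Lambda_\phi(u)=\lambda_nu-L_n(u)$. So the
first bound follows from Lemma \ref{fb}. For the second we write
$\Lambda_\phi=\Lambda_{\phi-F}+\Lambda_F$ and apply Lemma \ref{fb} to
$\phi-F$. If $n'\ge N$ take $F=(1,\ldots,1)$. Then $\Lambda_F=0$ and
$|\phi-F|^2\le n'-n$.

If $n'<N$, let $\chi(x)=1-e^{-Ax}$. For a standard exponential variable $\xi$,
\begin{equation}\label{chi}
\e(1-\chi(\xi))\le\frac1A,\qquad \e(\chi-\chi')(\xi)=0,\qquad
\e(\chi-\chi')(\xi)^2=\frac{A^2}{1+2A}\le A .
\end{equation}
Take
\[
F_k=\frac1\varrho\sum_{i=\max(k,n)}^{n'}m_i^2\,\chi(\xi_i).
\]
Then $0\le F_k\le1$, so $\e|\phi-F|^2\le n/A+n'-n$. Since $F_{k+1}-F_k$ vanishes
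when $Z_k=0$, the local times drop out of $\Lambda_F$, and
\[
\Lambda_F(t)=\frac1{2\varrho}\int_0^t\sum_{k=n}^{n'}m_k\,(\chi-\chi')(\xi_k(u))\,du .
\]
By \eqref{chi} and independence the sum has second moment at most $A\varrho$.
Hence $\e\sup_{u\le t}\Lambda_F(u)^2\le t^2A/\varrho$.
\end{proof}

The third tool explains why one long spacing destroys the normal law. The
particles below it can move up into it as a block, without pushing any others.

\begin{lemma}\label{tail}
For $1\le k<N$ and $y,t>0$,
\[
P(U(t)\ge y)\ge\frac14\exp\Big(-\frac{ky^2}{2t}-y\sqrt{k/t}-\lambda_ky\Big).
\]
\end{lemma}

\begin{proof}
Modify the data of \eqref{ranked} on $[0,t]$ by adding $y$ to $Y_i(0)$ for
$i>k$, and $yu/t$ to $\beta_i(u)$ for $i\le k$. Let $(Y',L')$ be the solution
for the new data. Let $\tilde Y_i(u)$ be $Y_i(u)+yu/t$ for $i\le k$, and
$Y_i(u)+y$ for $i>k$. Then $\tilde Y$ is ordered on $[0,t]$, and it satisfies
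\eqref{ranked} with the new data and the old processes $L_i$. Apply Lemma
\ref{maxp} to $(\tilde Y,Y')$ with $n=N$. Here $D_N=0$, so $Y_1'\ge\tilde Y_1$.
That is, $U'(t)\ge U(t)+y$.

Let $\zeta=(kt)^{-1/2}\sum_{i\le k}\beta_i(t)$, a standard normal variable. The
law of the new data is absolutely continuous with respect to that of the old.
By the Cameron--Martin formula its density, evaluated at the new data, is
\[
\mathcal D=\exp\big(\lambda_ky+\zeta y\sqrt{k/t}+ky^2/(2t)\big).
\]
Therefore
\[
P(U(t)\ge y)\ge\e[\mathcal D^{-1};\,U'(t)\ge y]
\ge\e[\mathcal D^{-1};\,U(t)\ge0,\ \zeta\le1].
\]
The last event has probability at least $1/2-P(\zeta>1)\ge1/4$.
\end{proof}

\section{The infinite system}\label{secinf}

Let $(\lambda_k,k\ge1)$ be any positive sequence. Take $Y_1(0)=0$, initial
spacings with law $\pi$, and independent Brownian motions $\beta_k$. These data
define the cut systems $Y^n$ for all $n$ on one probability space.

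\begin{lemma}\label{infinite}
For each $k$, $Y^n_k$ converges in $L^2$, uniformly on bounded time intervals,
to a process $Y_k$. The limit solves \eqref{ranked}, with continuous
nondecreasing $L_k$ which grow only when $Z_k=0$. Its spacings are stationary
with law $\pi$, and it has stationary increments.

Suppose that $\liminf\lambda_n/n=0$, as is always the case when
$R(\infty)=\infty$. Then every solution of \eqref{ranked} and \eqref{occ} with
these data, whose spacings have law $\pi$ at all times, coincides with $Y$.
\end{lemma}

\begin{proof}
For $n<n'$, $Y^n$ is the system $Y^{n'}$ cut at $n$. By \eqref{cut} and Lemma
\ref{force}, $\e\sup_{u\le t}|Y^n_k-Y_k^{n'}|^2\le Ck^2t/n$. So the positions
converge, and by \eqref{ranked} so do the processes $L_k$. The stated properties
pass to the limit. For any solution as in the second part, \eqref{occ} and
Fatou's lemma give $\e L_n(t)\le\lambda_nt$. Inequality \eqref{cut} holds path
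by path for that solution, and its right side has mean at most
$k\lambda_nt/n$. This tends to zero along a subsequence.
\end{proof}

The infinite equilibrium system is $X_{(k)}(t)=Y_k(t)+vt$. For square summable
drifts it is the ranked form of the unique weak solution of \eqref{sde}. When
$v=0$ this follows from the second part of the lemma, since that solution
preserves $\pi$ and its ranked particles satisfy \eqref{ranked} and \eqref{occ}
\cite{PP,Sar}. When $v\neq0$, the solution is obtained in \cite{ST} as a limit
of finite equilibrium systems whose first $n$ rates are
$\lambda_1,\ldots,\lambda_n$, with $n\to\infty$. By \eqref{cut} and Lemma
\ref{force} all such systems converge to $Y$.

Define $V_r$ as before, and $W_r$ by taking the infimum in \eqref{defW} over
finitely supported $c$.

\begin{proof}[Proof of Theorem \ref{thvar}]
The quantities $M_r$ of the cut systems converge to that of $Y$, by Lemma
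\ref{infinite}, and their quantities $b_r$ decrease to that of $Y$. So the result
follows from Corollary \ref{finitevar}.
\end{proof}

Likewise the $V_r$ converge, since $M_r(t)\le t$, and the $W_r$ decrease to their
limit. Thus Theorem \ref{thcomp}, Corollary \ref{finitevar}, the symmetry of
$U(t)$, the bounds \eqref{mom} and \eqref{cut}, and Lemmas \ref{force} and
\ref{tail} all hold for $N=\infty$. From now on $r=1$.

\begin{proof}[Proof of Theorem \ref{thinv}]
Let $V^n$ be the function $V$ of the system cut at $n$. It depends only on
$\lambda_1,\ldots,\lambda_{n-1}$. We shall find $\Gamma_n(s)\in(0,\infty)$,
depending only on the same rates, such that
\begin{equation}\label{strip}
\lambda_n=\lim_{s\to\infty}\frac{V^n(s)-V(s)}{\Gamma_n(s)} .
\end{equation}
For $n=N$ both sides vanish. So \eqref{strip} recovers the rates one at a time,
and $N$ is the first index, if any, at which it returns zero. Since the
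displacement has mean $vt$, and $\delta_k=v+(\lambda_k-\lambda_{k-1})/2$, the
theorem will follow. Fix $n<N$. In this proof constants may depend on $n$,
$\lambda_n$ and $\lambda_{n+1}$, but not on $s$ or $N$.
\medskip

\noindent{\bf Step 1.} [A formula for the difference.] Let $N$ be finite. Let
$\Psi=y_1+g$ be the function \eqref{defu} for the system cut at $n$, and put
$\psi=\partial\Psi/\partial y_n$. By Lemma \ref{names}, $\psi$ is a function of
$z_1,\ldots,z_{n-1}$ with $0<\psi\le1$. For $f\in H^1(\pi)$,
\[
J(g+f)=V^n(s)+2\big(\e[\nabla\Psi\cdot\nabla f]+2s\,\e[gf]\big)+Q(f),
\]
where $Q(f)=\e|\nabla f|^2+2s\,\e f^2$. Freeze $z_n,z_{n+1},\ldots$ and use the
Euler--Lagrange equation of the cut system. By \eqref{grad}, all that remains of
the bracket is $-\e[\psi\,\partial_nf]$. Minimizing over multiples of $f$ we get
\begin{equation}\label{diff}
V^n(s)-V(s)=\sup_{f\ne0}\frac{(\e[\psi\,\partial_nf])^2}{Q(f)} .
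\end{equation}
Restricting $f$ to functions of $z_1,\ldots,z_n$ gives $V^n(s)-V^{n+1}(s)$.
\medskip

\noindent{\bf Step 2.} [Removal of the later spacings.] Let $N\ge n+2$, and let
a bar denote conditional expectation given $Z_1,\ldots,Z_n$. Replacing $f$ by
$\bar f$ does not change the numerator in \eqref{diff}. By \eqref{grad} and
Jensen's inequality,
\[
Q(\bar f)^{1/2}\le Q(f)^{1/2}+\norm{\overline{\partial_{n+1}f}}_2 .
\]
With $\chi$ as in \eqref{chi}, integration by parts shows that
$\partial_{n+1}f$ has the same conditional expectation as
\[
(1-\chi(\xi_{n+1}))\,\partial_{n+1}f+\lambda_{n+1}(\chi-\chi')(\xi_{n+1})\,f .
\]
Taking $A=\sqrt s$, and using \eqref{chi} and \eqref{grad},
\[
\norm{\overline{\partial_{n+1}f}}_2\le s^{-1/4}\norm{\partial_{n+1}f}_2
+\lambda_{n+1}s^{1/4}\norm f_2\le Cs^{-1/4}Q(f)^{1/2}.
\]
It follows that
\[
V^n-V^{n+1}\le V^n-V\le(1+Cs^{-1/4})^2\,(V^n-V^{n+1}).
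\]
This is uniform in $N$, so it holds for $N=\infty$ too. It remains to prove
\eqref{strip} when $N=n+1$.
\medskip

\noindent{\bf Step 3.} [Dependence on the last rate.] Write $\lambda=\lambda_n$
and $z=z_n$, and let $\e'$ be expectation over the first $n-1$ spacings. For a
function $\varphi(z_1,\ldots,z_n)$ put
\[
a(z)=\e'[\psi\varphi],\qquad \sigma(z)=\e'\big[|\nabla\varphi|^2+2s\varphi^2\big],
\qquad Q_0(\varphi)=\int_0^\infty\sigma(z)\,dz,
\]
and define
\[
\Gamma_n(s)=\sup\{a(0)^2/Q_0(\varphi):0<Q_0(\varphi)<\infty\}.
\]
This does not involve $\lambda$. It is finite by the trace inequality, and
positive since $\psi>0$. Substitute $f=e^{\lambda z/2}\varphi$ in \eqref{diff}.
Then, uniformly in $\varphi$,
\[
Q(f)=\lambda\,Q_0(\varphi)\big(1+O(s^{-1/2})\big),\qquad
\e[\psi\,\partial_nf]=-\lambda a(0)+\lambda^2\int_0^\infty e^{-\lambda z/2}a(z)\,dz .
\]
For $x\ge0$ use $\varphi(\cdot,x+z)(1-z\sqrt s)^+$ as a test function in the
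definition of $\Gamma_n$. This gives
$a(x)^2\le C\,\Gamma_n(s)\int_x^{x+s^{-1/2}}\sigma(z)\,dz$, and hence
\[
\int_0^\infty a(x)^2\,dx\le Cs^{-1/2}\,\Gamma_n(s)\,Q_0(\varphi).
\]
Thus $\e[\psi\,\partial_nf]=-\lambda a(0)+O(s^{-1/4})(\Gamma_n(s)Q_0(\varphi))^{1/2}$.
So the supremum in \eqref{diff} is $\lambda\,\Gamma_n(s)(1+O(s^{-1/4}))$, which
proves \eqref{strip}.
\end{proof}

\section{Scaling limits of the lowest particle}\label{seclim}

A \emph{marked string} is a triple $(\ell,w,\Pi)$. Here $0<\ell\le\infty$; $w$
is the right continuous distribution function of a Radon measure $dw$ on
$[0,\ell)$, which may have an atom $w(0)$ at the origin; and $\Pi$ is a countable
collection of \emph{marks} $(x_i,a_i)\in[0,\ell)\times(0,\infty)$, regarded as a
point measure. We require that the measure with masses $a_i^2$ at the points
$x_i$ be dominated by $dw$. The \emph{profile} of the marked string is the
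process with independent increments
\[
h(x)=B\Big(w(x)-\sum_{x_i\le x}a_i^2\Big)+\sum_{x_i\le x}a_i(\xi_i-1)
\qquad(0\le x<\ell),
\]
where the Brownian motion $B$ and the standard exponential variables $\xi_i$ are
independent.

Consider a sequence of equilibrium systems, finite or infinite, indexed by $j$.
Let $n_j\to\infty$ and $b_j>0$ be real numbers, and put $t_j=n_jb_j^2$. These are
the units of rank, length and time. Let $w_j(x)=b_j^{-2}R(n_jx)$, and let $\Pi_j$
be the point measure with points $(k/n_j,\,m_k/b_j)$, $k<N$. All unindexed
symbols refer to the $j$th system. We say that the systems \emph{converge to}
$(\ell,w,\Pi)$ if $w_j\to w$ at the continuity points of $w$ in $(0,\ell)$,
$w_j(x)\to\infty$ for $x>\ell$, and $\Pi_j\to\Pi$ vaguely on
$[0,\ell)\times(0,\infty)$.

\begin{lemma}\label{compact}
If $w_j(c)$ is bounded for some $c>0$, then a subsequence converges to a marked
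string with $\ell\ge c$. This applies to any systems and times $t_j$ with
$M(t_j)/t_j\to0$, if we take $b_j=b(t_j)$ and $n_j=t_j/b_j^2$. In particular it
applies to a fixed infinite system and any $t_j\to\infty$.
\end{lemma}

\begin{proof}
Apply Helly's theorem to the $[0,\infty]$-valued functions $w_j$, and note that
$\Pi_j$ has at most $w_j(x)/\eps^2$ points in $[0,x]\times[\eps,\infty)$. The
domination condition passes to the limit. For the second claim, $n_j\to\infty$
by Theorem \ref{thvar}. Choose $n$ with $t_j/n+R(n-1)\le2b_j^2$. Then
$n\ge n_j/2$, and so $w_j(1/4)\le2$. For a fixed infinite system,
$M(t)/t\to0$ by \eqref{upper}.
\end{proof}

To describe the limits we use the following results of Ambrosio, Savar\'e and
Zambotti \cite[Theorems 1.2 and 1.5]{ASZ}. Let $\gamma$ be a log-concave
probability measure on a separable Hilbert space. The form
$\frac12\int\norm{\nabla f}^2d\gamma$, with the gradient taken along the closed
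affine hull of the support, is closable. It defines a stationary reversible
Markov process with marginal $\gamma$, which we call the \emph{Langevin process}
of $\gamma$. Suppose that log-concave measures $\gamma_j$ converge weakly to
$\gamma$, and that the orthogonal projections on the subspaces parallel to their
affine hulls converge strongly to the identity. Then the values of finitely many
continuous linear functionals of the Langevin process of $\gamma_j$, at finitely
many times, converge jointly in law to those for $\gamma$.

Fix a marked string and $0<x<\ell$. Let $\gamma^x$ be the law of
$h-x^{-1}\int_0^xh$ in the space of mean zero functions in $L^2(0,x)$. It is
log-concave, being a limit of linear images of products of log-concave laws. Let
$\cH^x$ be its Langevin process. For $0<\eps<x$ put
\begin{equation}\label{defU}
\cU^{x,\eps}(u)=\frac{B'(u)}{\sqrt x}+\frac1\eps\int_0^\eps(\cH^x_u-\cH^x_0)
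+\eta_0-\eta_u\qquad(u\ge0).
\end{equation}
Here $B'$ is a Brownian motion, the $\eta_u$ are copies of $h(0)$, and all of
these are independent of each other and of $\cH^x$. The $\eta_u$ vanish if
$w(0)=0$.

\begin{theorem}\label{thlimit}
Suppose that the systems converge to $(\ell,w,\Pi)$.

\noindent{\em (i)} The limits $\cU^x=\lim_{\eps\downarrow0}\cU^{x,\eps}$ and
$\cU=\lim_{x\uparrow\ell}\cU^x$ exist, and
\[
\big(b_j^{-1}U(ut_j),\,u\ge0\big)\longrightarrow\cU ,
\]
all in the sense of finite-dimensional distributions. In the last convergence
second moments converge as well.

\noindent{\em (ii)} If there are no marks, then $\cU$ is a centered Gaussian
process, and $n_j\{W(1/t_j)-V(1/t_j)\}\to0$.

\noindent{\em (iii)} If there is a mark, then for all large $u$ the law of
$\cU(u)$ is neither normal nor degenerate.
\end{theorem}

By Lemma \ref{compact} there are no other limits of a subdiffusive lowest
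particle normalized by its standard deviation. We draw the consequences first,
and give the proof afterwards.

\begin{proof}[Proof of Theorem \ref{thclt}]
Assume \eqref{lind}. Given $t_j\to\infty$, take $b_j=b(t_j)$ and pass to a
subsequence which converges to a marked string. For $0<x<x'<\ell$,
\[
\max_{k\le n_jx}m_k^2=o(R(n_jx'))=o(b_j^2).
\]
So there are no marks, and $\cU$ is centered Gaussian. Also
$M(t_j)/b_j^2\to\e\,\cU(1)^2$, which is positive by Theorem \ref{thvar}. This
proves the central limit theorem. Since $n_jW(1/t_j)\ge1/8$ by Corollary
\ref{finitevar}, we also obtain
\begin{equation}\label{VW}
V(s)\sim W(s)\qquad(s\downarrow0).
\end{equation}

If \eqref{lind} fails, there are $c>1$, $\eps>0$, $n_j\to\infty$ and
$k_j\le n_j$ with $m_{k_j}^2\ge\eps R(cn_j)$. Take $b_j^2=R(cn_j)$. Then
$t_j\to\infty$ and $w_j(c)=1$. A subsequence converges to a marked string with
$\ell\ge c$, and this string has a mark in $[0,1]\times[\sqrt\eps,1]$. For large
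$u$, Theorem \ref{thlimit} shows that $M(ut_j)/b_j^2$ has a positive finite limit
while $U(ut_j)/b_j$ has a non-normal limit law. This proves (i).

Either condition in (ii) implies \eqref{lind}. For the convergence this follows
from (i). For regular variation it follows from $R(\infty)=\infty$ and
$R(n-1)/R(n)\to1$. So assume \eqref{lind}. All limit points of
$U(\cdot\,t)/\sqrt{M(t)}$ are then centered Gaussian with stationary increments,
and second moments converge. Hence the finite-dimensional distributions converge
to those of fractional Brownian motion if and only if $M$ varies regularly with
index $2H$. By Karamata's theorem and \eqref{VW}, this holds if and only if $W$
varies regularly at zero with index $\theta=1-2H$, and then
$M(t)\sim tW(1/t)/\Gamma(2-\theta)$.

Interpolating the sequence $1,c_1,c_2,\ldots$ linearly, we can write
\eqref{defW} as
\[
W(s)=\inf\Big\{\int_0^\infty c'(x)^2dx+2s\int_0^\infty c(x)^2\,dR(x)\Big\},
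\]
over compactly supported $c$ with $c(0)=1$. Thus $z\mapsto1/W(z/2)$ is the
characteristic function of the Krein string with mass function $R$ \cite{KK}.
Kasahara's theorem \cite{Kas} states that, for $0<\theta<1$, the characteristic
function varies regularly at zero with index $-\theta$ if and only if $R$ varies
regularly at infinity with index $1/\theta-1$, which is our $\rho$. It also
states that $R(x)\sim\kappa x^\rho$ corresponds to
\[
W(s)\sim\{2\kappa\theta(1-\theta)s\}^\theta\,
\frac{\Gamma(1-\theta)}{\Gamma(1+\theta)} .
\]
This gives the equivalence for finite-dimensional distributions, and
\eqref{const}.

It remains to check tightness. Potter's bounds and $M(t)\le t$ give
$M(ut)\le Cu^HM(t)$ for all $u\le1$ and all large $t$. By \eqref{mom} and Theorem
\ref{thvar}, $\norm{U(ut)}_p\le C_pu^{H/2}\sqrt{M(t)}$ for every $p$. Since $U$
has stationary increments, Kolmogorov's criterion applies.
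\end{proof}

\begin{corollary}
Let $N=\infty$ and $t\to\infty$.

\noindent{\em (i)} If $R(\infty)<\infty$, then $U(t)$ converges in law to
$\sum_km_k(\xi_k-\xi_k')$, where all the $\xi_k,\xi_k'$ are independent standard
exponentials.

\noindent{\em (ii)} If $\lambda_k=\sqrt k$, the finite-dimensional distributions
of $U(ut)/\sqrt{\log t}$ converge to those of $\eta_0-\eta_u$, where the
$\eta_u$ are independent standard normals.

\noindent{\em (iii)} Let the $\lambda_k$ be independent and identically
distributed, with $P(\lambda_1\le y)\sim y^\gamma$ as $y\downarrow0$ and
$0<\gamma<2$. Then, averaged over the rates, the finite-dimensional
distributions of $t^{-1/(2+\gamma)}U(ut)$ converge to those of the process $\cU$
of a random marked string. For this string $\ell=\infty$, $\Pi$ is Poisson with
intensity $\gamma a^{-\gamma-1}dx\,da$, and $w(x)=\sum_{x_i\le x}a_i^2$. Given
the string, $\cU$ is not Gaussian.
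\end{corollary}

\begin{proof}
Take $b_j^2=1$ in (i) and $b_j^2=\log t_j$ in (ii). In both cases $\ell=\infty$
and $w$ is constant, so $\cH^x=0$ and $\cU(u)=\eta_0-\eta_u$. The marks are the
points $(0,m_k)$ in (i), and there are none in (ii). In (iii) take
$b_j=t_j^{1/(2+\gamma)}$, so that $n_j=b_j^\gamma$. The $m_k^2$ are in the domain
of attraction of a stable law of index $\gamma/2<1$, so $(w_j,\Pi_j)$ converges
in law to $(w,\Pi)$. Now use Skorokhod's representation and Theorem
\ref{thlimit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlimit}]
Fix $0<x<\ell$ and let $K=\lfloor n_jx\rfloor$. Since $\limsup w_j(x)<\infty$, we
have $K<N$ for large $j$. We cut the system at $K$. We then split the position of
the lowest particle into an average over many ranks, which moves slowly, and a
remainder, which oscillates quickly.
\medskip

\noindent{\bf Step 1.} [Cutting the system.] We claim that for every $T>0$,
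\begin{equation}\label{step1}
\lim_{x\uparrow\ell}\ \limsup_{j\to\infty}\ b_j^{-2}\,
\e\sup_{u\le Tt_j}|Y_1(u)-Y_1^K(u)|^2=0 .
\end{equation}
By \eqref{cut} and the first bound of Lemma \ref{force}, the upper limit is at
most $CT/x$. This settles the case $\ell=\infty$. If $\ell<\infty$, take
$x'>\ell$ and use the second bound with $n=K$ and $n'=\lfloor n_jx'\rfloor$. Now
$\varrho/b_j^2\ge w_j(x')-w_j(x)\to\infty$, so the upper limit is at most
\[
CT\Big(\frac1{Ax}+\frac{x'-x}{x^2}\Big).
\]
Let $A\to\infty$, $x'\downarrow\ell$ and $x\uparrow\ell$.
\medskip

In Steps 2 and 3, $Y$ and $Z$ denote the system cut at $K$.
\medskip

\noindent{\bf Step 2.} [The slow part.] Put $n_j'=K/x$, so that
$n_j'/n_j\to1$, and let
\[
h_j(y)=b_j^{-1}\sum_{i\le n_j'y}(Z_i-m_i)\qquad(0\le y<x).
\]
This process has independent increments. Consider its value at a continuity point
of $w$, or its increment between two such points. For $p\ge2$ the $p$th cumulant
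is $(p-1)!\sum(m_i/b_j)^p$, summed over the ranks concerned. For $p=2$ it
converges to the cumulant of $h$ because $w_j\to w$. For $p\ge3$ it does so
because $\Pi_j\to\Pi$, since the terms with $m_i/b_j\le\eps$ contribute at most
$(p-1)!\,\eps^{p-2}w_j(x)$. The limit law is determined by its moments. So
$h_j\to h$ in finite-dimensional distributions at the continuity points of $w$.

Take a partition of $(0,x)$ of mesh $\eps$, and replace $h_j$ on each cell by its
value at a continuity point in that cell. The mean square error in $L^2(0,x)$ is
at most $\eps w_j(x)$, and likewise for $h$. Hence the law $\gamma_j$ of
$h_j-x^{-1}\int_0^xh_j$ converges weakly to $\gamma^x$.

The measure $\gamma_j$ is log-concave. Its affine hull is the space of mean zero
step functions on $K$ equal cells, and the projections on these spaces converge
strongly to the identity. On the $k$th cell, $h_j-x^{-1}\int h_j$ equals
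$(Y_k-\bar Y_K)/b_j$ minus its expectation. This change of variables multiplies
squared distances by $1/(n_j'b_j^2)$. Therefore $h_j-x^{-1}\int h_j$, observed at
the times $un_j'b_j^2$, is the Langevin process of $\gamma_j$, and the theorem of
\cite{ASZ} applies to it.

Fix $0<\eps<x$, and put $P=\lfloor\eps n_j\rfloor$ and
$S_j(u)=(\bar Y_P-\bar Y_K)(ut_j)/b_j$. By \eqref{mom},
\begin{equation}\label{equi}
\norm{S_j(u)-S_j(u')}_2\le C\sqrt{|u-u'|/\eps},
\end{equation}
so the factor $n'_j/n_j$ in the time scale has no effect on the limit. We
conclude that $S_j(u)-S_j(0)$ converges in finite-dimensional distributions to
the second term of \eqref{defU}. The rescaled increments of $\bar Y_K$ are
independent of $Z$, and they converge to the first term.
\medskip

\noindent{\bf Step 3.} [The fast part.] By a diagonal argument we can choose
integers $k_j=o(n_j)$ such that $R(k_j)/b_j^2\to w(0)$ and
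\[
\eta^j(u):=b_j^{-1}\sum_{i\le k_j}(Z_i(ut_j)-m_i)
\]
converges in law to $h(0)$, for each $u$. By \eqref{avg}, the variance of
$(\bar Y_P-Y_1)(ut_j)/b_j-\eta^j(u)$ is at most
\[
b_j^{-2}\big\{(k_j/P)^2R(k_j)+R(P)-R(k_j)\big\},
\]
whose upper limit is at most $w(\eps)-w(0)$. So $(Y_1(ut_j)-Y_1(0))/b_j$ differs
from
\begin{equation}\label{three}
\frac{\bar Y_K(ut_j)-\bar Y_K(0)}{b_j}+S_j(u)-S_j(0)+\eta^j(0)-\eta^j(u)
\end{equation}
by an error which vanishes in $L^2$ as $j\to\infty$ and then $\eps\downarrow0$.

We show that the variables $\eta^j(u)$ are asymptotically independent of each
other and of $S_j$. Let $f$ be a mean zero function of the first $k$ spacings.
Let $\Phi_-$ be a function of $Z$ before time $t-\tau$, and $\Phi_+$ a function
of $Z$ after time $t+\tau$. Suppose that all three are bounded by one. By the
Markov property and reversibility, $\e[\Phi_\pm\mid Z(t)]=\phi_\pm(Z(t))$, where
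$\phi_\pm$ is the image under $P_\tau$ of a function bounded by one. The spectral
theorem gives $\e|\nabla\phi_\pm|^2\le1/\tau$. The exponential law of mean $m$
satisfies the Poincar\'e inequality with constant $4m^2$. Apply it in the first
$k$ spacings, with the others fixed, and use \eqref{grad}. This gives
\begin{equation}\label{mix}
\begin{split}
\big|\e[\Phi_-f(Z(t))\Phi_+]\big|=\big|\e[f\phi_-\phi_+]\big|
&\le\big(4kR(k)\,\e|\nabla(\phi_-\phi_+)|^2\big)^{1/2}\\
&\le4\sqrt{kR(k)/\tau}.
\end{split}
\end{equation}
For $k=k_j$ and $\tau=\tau_0t_j$, with $\tau_0>0$ fixed, the bound tends to zero.

Now take times $0=u_0<\cdots<u_d$, and $\tau_0$ less than half their least
separation. Consider the joint characteristic function of the variables
$\eta^j(u_i)$ and $S_j(u_i+\tau_0)$. By \eqref{mix}, the factors involving the
$\eta^j(u_i)$ can be replaced by their means, one at a time, with an error
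tending to zero. By \eqref{equi} we may then let $\tau_0\downarrow0$. Hence
\eqref{three} converges in finite-dimensional distributions to $\cU^{x,\eps}$.

The Prokhorov metric is complete, and the errors above are uniform for large $j$.
So $\cU^x=\lim_\eps\cU^{x,\eps}$ exists and is the limit of the rescaled cut
system. In the same way \eqref{step1} shows that $\cU=\lim_x\cU^x$ exists and is
the limit of the full system. Fourth moments are bounded, by \eqref{mom}, because
$b(ut_j)^2\le ut_j/K+R(K)=O(b_j^2)$. So second moments converge, for the cut and
the full systems. This proves (i). By \eqref{step1} we also have
$\e\,\cU^x(u)^2\to\e\,\cU(u)^2$ as $x\uparrow\ell$.
\medskip

\noindent{\bf Step 4.} [No marks.] Consider the harmonic chain of $K$ particles,
\[
d\tilde Y_k=\tfrac12\lambda_k^2(\tilde Z_k-m_k)\,dt
-\tfrac12\lambda_{k-1}^2(\tilde Z_{k-1}-m_{k-1})\,dt+d\beta_k ,
\]
where $\tilde Z_k=\tilde Y_{k+1}-\tilde Y_k$ and the terms with $\tilde Z_0$ or
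$\tilde Z_K$ are omitted. Its spacings are reversible under the product of normal
laws with means $m_k$ and variances $m_k^2$, and we start them from that law.
Lemma \ref{spectral}, the first bound in \eqref{mom}, and the Poincar\'e
inequality hold for it as well. Its semigroup preserves linear functions, so its
function $V$ is exactly the function $W^K$ of the system cut at $K$.

When there are no marks, the profile of the harmonic chain converges to the same
Gaussian process $h$. Steps 2 and 3 then apply to it unchanged, and give the same
limit $\cU^x$. Hence $\cU^x$ is centered Gaussian, and so is $\cU$. Moreover
\[
n_jV(1/t_j)\to\int_0^\infty e^{-u}\,\e\,\cU(u)^2du,\qquad
n_jW^K(1/t_j)\to\int_0^\infty e^{-u}\,\e\,\cU^x(u)^2du,
\]
and the second integral tends to the first as $x\uparrow\ell$. All three limits
hold by dominated convergence. Indeed \eqref{upper}, with
$n=\lfloor n_jx_*\rfloor$ for a fixed $x_*\in(0,\ell)$, bounds the rescaled
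second moments by a constant times $1+u$, uniformly in $x\ge x_*$. Since
$V\le W\le W^K$, part (ii) follows.
\medskip

\noindent{\bf Step 5.} [A mark.] Let $(x_0,a)$ be a mark. There are ranks $k_j$
with $k_j/n_j\to x_0$ and $m_{k_j}/b_j\to a$. By Lemma \ref{tail} and part (i),
for all $u,y>0$,
\[
P(\cU(u)\ge y)\ge\frac14\exp\Big(-\frac{x_0y^2}{2u}-y\sqrt{x_0/u}-\frac ya\Big).
\]
Fix $x_1\in(x_0,\ell)$. The variable $\cU(u)$ is symmetric, and by \eqref{upper}
its variance is at most $\sigma^2:=u/x_1+4w(x_1)$. For all large $u$ we have
$x_0/u<1/\sigma^2$. A symmetric normal or degenerate variable with variance at
most $\sigma^2$ has upper tail at most $\exp(-y^2/(2\sigma^2))$. For large $y$
this is smaller than the lower bound above, which proves (iii).
\end{proof}

\end{document}
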